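\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\RCD}{\operatorname{RCD}}
\newcommand{\CD}{\operatorname{CD}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\Cost}{\mathcal{C}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{deph}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp remainder for the first eigenvalue of the $p$-Laplacian]{A remainder of sharp order in the estimate on the first eigenvalue of the $p$-Laplacian}
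\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact manifold with nonnegative Ricci curvature and diameter $d$, the first nonzero eigenvalue of the $p$-Laplacian is at least $(p-1)(\pi_p/d)^p$. We add to this bound a term proportional to the square of the Gromov--Hausdorff distance from the manifold to a segment or a circle. The exponent $2$ is optimal. The result holds for all $p>1$, for all lower Ricci bounds (provided the diameter is not maximal), and on $\RCD(K,N)$ spaces. The proof rests on an entropy comparison along geodesics of almost maximal length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a compact connected Riemannian manifold $M$ of dimension $n$ and diameter $d$, whose Ricci curvature is nonnegative and whose boundary is convex or empty. For $1<p<\infty$, the first nonzero (Neumann) eigenvalue of $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ is
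\begin{equation}\label{eq_lambda}
\lambda_p=\min\left\{\int|\nabla u|^p\ :\ \int|u|^p=1,\ \int|u|^{p-2}u=0\right\}.
\end{equation}
Valtorta \cite{V} proved that
\begin{equation}\label{eq_V}
\frac{\lambda_p}{p-1}\geq\frac{\pi_p^p}{d^p},\qquad \pi_p=\frac{2\pi}{p\sin(\pi/p)},
\end{equation}
with equality only for segments and circles. We measure how far a space of diameter $d$ is from these two by its \emph{width}
\[
w(M)=\min\big\{d_{GH}(M,[0,d]),\ d_{GH}(M,\R/2d\mathbb Z)\big\},
\]
and we show that the right hand side of \eqref{eq_V} can be multiplied by $1+c(n,p)\,w(M)^2/d^2$.

For $p=2$, inequality \eqref{eq_V} is due to Payne and Weinberger \cite{PW} on convex Euclidean domains, and to Zhong and Yang \cite{ZY} on manifolds, after work of Li and Yau \cite{LY}. Hang and Wang \cite{HW} settled the equality case. They also conjectured that, on planar convex domains, the bound can be improved by a term quadratic in the width. This was proved by Amato, Bucur and Fragal\`a \cite{ABF1}, for convex domains of any dimension, and by Wang and Xu \cite{WX} in the plane. In the presence of curvature, Ketterer, Kitabeppu and Lakzian \cite{KKL} extended the rigidity statement to $\RCD(0,N)$ spaces. They deduced by compactness that $w/d\to0$ when $\lambda_2d^2\to\pi^2$, with no rate.

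For general $p$, a quadratic remainder was obtained in \cite{ABF2} on convex Euclidean domains with a power-concave weight. The proofs in \cite{ABF1,ABF2,WX} use the affine structure of $\R^n$, through convex partitions or parallel sections. We know of no earlier rate for the width under a Ricci bound, even when $p=2$.

Our argument goes as follows. Let diameter and volume be $1$, and let the deficit in \eqref{eq_V} be $\rho^2$. The localization technique of Klartag \cite{Kl} and Cavalletti and Mondino \cite{CM1} gives two sets of volume about $\rho^2$ whose distance is $1-O(\rho^2)$. We join a point of the first set to all the points of the second, and we smooth the resulting curve of measures by the heat flow for a time $\rho^2$. The main step is to show that entropy changes only by a bounded amount along this curve. It follows that some balls of radius $\rho$ have volume of order $\rho$, so that the space is one dimensional above the scale $\rho$.

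Several ingredients come from earlier work. Localization was used to prove quantitative stability in positive curvature in \cite{CMM,CMS}. Colding and Naber \cite{CN} used the heat flow of distance functions to compare small balls along the interior of a geodesic. Here the comparison has to reach the endpoints, and this is where the eigenvalue is needed. The dependence of the entropy of the heat kernel on its pole is a basic tool in Bamler's work \cite{Ba}.

Section \ref{sec_1d} treats weighted intervals, and Section \ref{sec_loc} applies the outcome to the eigenfunction. The entropy comparison is proved in Section \ref{sec_ent} and turned into a volume bound in Section \ref{sec_vol}. The last two sections complete the proof of the following theorem.

\begin{teo}\label{teo_1}
Let $n\geq2$ and $1<p<\infty$. There is $c=c(n,p)>0$ such that every compact connected $n$-manifold $M$ with $\Ric\geq0$, diameter $d$, and convex or empty boundary satisfies
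\[
\frac{\lambda_p}{p-1}\geq\frac{\pi_p^p}{d^p}\left(1+c\,\frac{w(M)^2}{d^2}\right).
\]
For no $n$ and $p$ can $(w/d)^2$ be replaced by a smaller power of $w/d$.
\end{teo}

\subsection{General lower bounds on Ricci}
Let $K\in\R$, $N\in(1,\infty)$ and $\kappa=K/(N-1)$. Let $\cos_\kappa$ be the solution of $f''+\kappa f=0$, $f(0)=1$, $f'(0)=0$. If $\kappa d^2<\pi^2$, we denote by $\Lambda_p(K,N,d)$ the eigenvalue \eqref{eq_lambda} of the interval $[-d/2,d/2]$ with weight $\cos_\kappa^{N-1}$. In particular $\Lambda_p(0,N,d)=(p-1)(\pi_p/d)^p$. The sharp comparison with one dimensional models was obtained in \cite{Kr,BQ} for $p=2$, by Naber and Valtorta \cite{NV} for $K<0$ and all $p$, and by Cavalletti and Mondino \cite{CM2} on metric measure spaces. Our method improves these bounds too.

\begin{teo}\label{teo_2}
Let $1<p<\infty$, and let $(X,\dd,\m)$ be a compact $\RCD(K,N)$ space with $\operatorname{supp}\m=X$ and diameter $d>0$, where $Kd^2<(N-1)\pi^2$. Then
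\[
\lambda_p(X)\geq\Lambda_p(K,N,d)\left(1+c\,\frac{w(X)^2}{d^2}\right),\qquad c=c(p,N,Kd^2)>0 .
\]
The exponent $2$ is optimal for all such $p,K,d$ and every integer $N\geq2$.
\end{teo}

A compact connected $n$-manifold with $\Ric\geq K$ and convex or empty boundary is an $\RCD(K,n)$ space \cite{Han}, so Theorem \ref{teo_2} contains the inequality of Theorem \ref{teo_1}. The condition on $Kd^2$ excludes only the maximal diameter, where the round sphere is a counterexample.

\subsection{Notation and background}\label{sec_not}
Until Section \ref{sec_opt}, $X$ is as in Theorem \ref{teo_2}, rescaled so that $d=1$ and $\m(X)=1$. We write $\Lambda=\Lambda_p(K,N,1)$, $k=\max\{-K,0\}$ and $v^{(p-1)}=|v|^{p-2}v$. The letters $c,C$ denote positive constants that depend only on $p,K,N$ and may change from line to line. Constants with a subscript keep their value. Geodesics are minimizing and have constant speed. We use the following known facts.

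\smallskip\noindent\textbf{(A)} $X$ is a geodesic space and satisfies the Bishop--Gromov inequality \cite{St} and a $(1,1)$-Poincar\'e inequality \cite{Ra}. Hence $\m$ is doubling, and the Sobolev and Rellich theorems hold \cite{HK}. Lipschitz functions are dense in $W^{1,p}$, and for them $|\nabla f|$ agrees a.e.\ with the pointwise Lipschitz constant $\lip f$ \cite{Ch}. We also have
\begin{equation}\label{eq_lin}
\m(B_r(z))\leq Cr .
\end{equation}
Indeed, $B_r(z)$ lies in an annulus of thickness $2r$ about a point at distance at least $1/2$ from $z$, and Bishop--Gromov bounds the measure of this annulus.

\smallskip\noindent\textbf{(B)} Fix a Borel choice of geodesics $\sigma_{xy}:[0,1]\to X$ from $x$ to $y$. For each $y$, the geodesic is unique for a.e.\ $x$, and for $s\leq1/2$ the image of $\m$ under $x\mapsto\sigma_{xy}(s)$ is at most $C\m$ \cite{GRS,St}. The same holds for $y\mapsto\sigma_{xy}(s)$ when $s\geq1/2$.

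\smallskip\noindent\textbf{(C)} Let $P_t$ be the heat semigroup and $H_t$ its kernel. For Lipschitz $f$ and $x\in X$, the inequalities
\begin{equation}\label{eq_BE}
(\lip P_tf)^2\leq e^{2kt}P_t|\nabla f|^2,\qquad P_t\big(\dd(x,\cdot)^2\big)\leq\dd(x,\cdot)^2+Ct
\end{equation}
hold everywhere. The first is the Bakry--\'Emery estimate \cite{AGS}. The second is the integrated form of the Laplacian comparison $\Delta\dd(x,\cdot)^2\leq C$ \cite{G1}. By \cite{JLZ}, for $t\leq1$ and $V=\m(B_{\sqrt t}(x))$,
\begin{equation}\label{eq_gauss}
H_t(x,\cdot)\geq\frac cV\,e^{-\dd(x,\cdot)^2/3t},\qquad
H_t(x,\cdot)+\sqrt t\,|\nabla H_t(x,\cdot)|\leq\frac CV\,e^{-\dd(x,\cdot)^2/5t}.
\end{equation}

\smallskip\noindent\textbf{(D)} A sequence of pointed $\RCD(K_j,N)$ spaces with $K_j\to0$, whose unit balls at the base points have measure between two positive constants, subconverges in the pointed measured Gromov--Hausdorff sense to an $\RCD(0,N)$ space \cite{GMS}. If the limit contains a line, it is a metric measure product $\R\times Y$ in which the line is $\R\times\{y_0\}$ \cite{G2}. Unless $Y$ is a point, it is an $\RCD(0,N-1)$ space and has no atoms.

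\section{One dimensional \texorpdfstring{$p$}{p}-Laplacian}\label{sec_1d}

A \emph{$\CD(K,N)$ density} on an open interval $I$ is a positive, locally Lipschitz function $h$ with $\int_Ih=1$ such that $T=h'/h$ satisfies
\begin{equation}\label{eq_ric}
T'\leq-K-\frac{T^2}{N-1}
\end{equation}
in the sense of distributions. We show that if the eigenvalue of $h$ is within $D$ of $\Lambda$, then $h$ cannot degenerate outside a distance of order $D$ from the endpoints. The linear dependence on $D$ is what produces the exponent $2$ in the main theorem.

\begin{prop}\label{prop_1d}
There are $D_0>0$ and $C_0\geq1$ with the following property. Let $h$ be a $\CD(K,N)$ density on $I\subset(0,1)$. Let $v\not\equiv0$ be bounded and locally absolutely continuous, with $\int v^{(p-1)}h=0$. Then
\[
\int|v'|^ph\geq\Lambda\int|v|^ph .
\]
Suppose also that $\int|v'|^ph\leq(\Lambda+D)\int|v|^ph$ with $0\leq D\leq D_0$. Then $h\leq C_0$ on $I$, the interval $(C_0D,1-C_0D)$ is contained in $I$, and a.e.\ on this interval
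\[
h(s)\geq\frac1{C_0},\qquad|h'(s)|\leq C_0\left(1+\frac D{\min\{s,1-s\}^2}\right).
\]
\end{prop}

The proof combines the first order form of the eigenvalue equation, as in \cite{V,NV}, with a two point inequality of the kind used by Andrews and Clutterbuck \cite{AC}.

\begin{proof}
Restricting to a compact subinterval and mollifying $\log h$ preserves \eqref{eq_ric}, by Jensen's inequality. Along these approximations the quotient $\int|v'|^ph/\min_{c\in\R}\int|v-c|^ph$ converges, and the conclusions pass to the limit. So we may assume that $h$ is smooth and positive on $[a,b]\subset[0,1]$, and that $v$ is a first nonconstant Neumann eigenfunction:
\[
\big(h\,(v')^{(p-1)}\big)'=-\lambda hv^{(p-1)} .
\]
As usual, $v$ has exactly one zero $s_*$, and we can take $v'>0$ on $(a,b)$. The function $z=v/v'$ tends to $-\infty$ at $a$ and to $+\infty$ at $b$, and
\begin{equation}\label{eq_z}
z'=1+\frac{\lambda|z|^p+Tz}{p-1}.
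\end{equation}

\smallskip\noindent\textsc{Comparison with the model.}
Let $\tau=(N-1)\cos_\kappa'/\cos_\kappa$. This function is smooth on $[-\frac12,\frac12]$, vanishes at $0$, and gives equality in \eqref{eq_ric}. For a fixed midpoint $\bar s$, the function $\psi(\ell)=\frac12(T(\bar s+\ell)-T(\bar s-\ell))$ satisfies \eqref{eq_ric} and $\psi(0)=0$. Hence
\begin{equation}\label{eq_two}
T(\bar s+\ell)-T(\bar s-\ell)\leq2\tau(\ell).
\end{equation}

The eigenfunction of the model is odd. Let $z_0:[0,\frac12)\to[0,\infty)$ be the corresponding solution of \eqref{eq_z}. We claim that $z_0'>0$. This is clear if $K\leq0$, since then $\tau\geq0$. If $K>0$, then $z_0''=\tau'z_0/(p-1)<0$ at every zero of $z_0'$. So $z_0'$ would stay negative after its first zero, although $z_0\to\infty$. The inverse $\ell_0$ of $z_0$ therefore satisfies
\[
\ell_0'=\frac1{Z_0},\qquad Z_0(r)=1+\frac{\Lambda r^p+\tau(\ell_0(r))\,r}{p-1}\geq c(1+r)^p .
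\]

For $r>0$, let $s_+(r)$ be the first point after $s_*$ where $z=r$, and let $s_-(r)$ be the last point before $s_*$ where $z=-r$. The function $\ell=(s_+-s_-)/2$ increases from $0$ to $(b-a)/2$. By Sard's theorem, $\pm r$ are regular values of $z$ for a.e.\ $r$. For such $r$ we have $z'(s_\pm)>0$, and \eqref{eq_z} and \eqref{eq_two} give
\[
0<\frac{z'(s_+)+z'(s_-)}2\leq Z:=1+\frac{\lambda r^p+\tau(\ell(r))\,r}{p-1}.
\]
Using twice the convexity of $x\mapsto1/x$, we get
\[
\ell'=\frac1{2z'(s_+)}+\frac1{2z'(s_-)}\geq\frac1Z\geq\frac1{Z_0}-\frac{Z-Z_0}{Z_0^2}.
\]
Thus $(\ell-\ell_0)'\geq-(\lambda-\Lambda)\alpha-\beta\,(\ell-\ell_0)$, where $0<\alpha(r)\leq C(1+r)^{-p}$ and $|\beta(r)|\leq C(1+r)^{1-2p}$. Both coefficients are integrable on $(0,\infty)$. The singular part of the derivative of $\ell$ is nonnegative, so we can integrate:
\[
\ell(r)-\ell_0(r)\geq-(\lambda-\Lambda)\int_0^r\alpha(r')\exp\Big(-\int_{r'}^r\beta\Big)\,dr' .
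\]
As $r\to\infty$, the left hand side tends to $(b-a-1)/2\leq0$. This proves $\lambda\geq\Lambda$. From now on assume $\lambda\leq\Lambda+D$, with $D\leq D_0$ and $D_0$ small. Then
\begin{equation}\label{eq_ell}
\ell\geq\ell_0-CD,\qquad a\leq CD,\qquad b\geq1-CD .
\end{equation}

\smallskip\noindent\textsc{Behaviour near the endpoints.}
Riccati comparison applied to \eqref{eq_ric} gives $-C/(b-s)\leq T(s)\leq C/(s-a)$. In particular
\begin{equation}\label{eq_one}
T\geq-C\ \text{ on }[a,\tfrac12],\qquad T\leq C\ \text{ on }[\tfrac12,b].
\end{equation}
Set $y=\lambda^{-1}|z|^{1-p}$. On $[a,s_*)$ we have
\begin{equation}\label{eq_y}
y'=1-Ty+(p-1)\lambda^{\frac1{p-1}}y^{\frac p{p-1}},\qquad y(a)=0 .
\end{equation}
So $y'\leq1+Cy$ as long as $y\leq1$ and $s\leq\frac12$. Since $y$ blows up at $s_*$, there is a constant $s_1>0$ such that $s_*>a+s_1$ and
\[
y(s)\leq(s-a)+C(s-a)^2\qquad\text{on }[a,a+s_1].
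\]
The symmetric statement holds at $b$.

Suppose that $Y=\lambda^{-1}r^{1-p}$ is below a small constant. The estimate at $b$ gives $s_+(r)\leq1-Y+CY^2$. For the model the drift is bounded, so \eqref{eq_y} also gives $y'\geq1-Cy$. Since $\Lambda^{-1}r^{1-p}\leq Y+CD$, this yields $\ell_0(r)\geq\frac12-Y-CY^2-CD$. By \eqref{eq_ell},
\[
s_-(r)=s_+(r)-2\ell(r)\leq Y+CY^2+CD .
\]
Now let $a<s\leq s_2$, where $s_2$ is a small constant, and take $r=|z(s)|$. Then $Y=y(s)\leq Cs$ and $s\leq s_-(r)$, whence
\[
y(s)\geq s-Cs^2-CD .
\]
Integrating \eqref{eq_y} and using \eqref{eq_one}, we obtain $\int_a^sT^+y\leq Cs^2+CD$. Suppose that $C'D\leq s\leq s_2$, with $C'$ large and $s_2$ small. Then $s/2>a$, and on $[s/2,s]$ we have $y\geq s/4$ and, by \eqref{eq_ric}, $T\geq T(s)-k$. Therefore $T(s)\leq C(1+D/s^2)$. This bound extends to $[s_2,\frac12]$ because $T'\leq k$. By \eqref{eq_one} and symmetry,
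\[
|T(s)|\leq C\left(1+\frac D{\min\{s,1-s\}^2}\right)\qquad\text{on }(C'D,1-C'D).
\]
The integral of the right hand side over this interval is at most $C$, so $h$ is comparable to $h(\frac12)$ there. By \eqref{eq_one}, $h\leq Ch(\frac12)$ on all of $[a,b]$. Since $\int h=1$, we get $c\leq h(\frac12)\leq C$, and the proposition follows.
\end{proof}

\section{Localization of the eigenfunction}\label{sec_loc}

From here to the end of Section \ref{sec_main} we assume that
\begin{equation}\label{eq_pinch}
\lambda:=\lambda_p(X)\leq\Lambda+\rho^2,\qquad0<\rho\leq\rho_0,
\end{equation}
where $\rho_0=\rho_0(p,K,N)<1$ is as small as needed. Our goal is to prove $w(X)\leq C\rho$. Let $u$ be a minimizer in \eqref{eq_lambda}, so that $\Delta_pu=-\lambda u^{(p-1)}$ weakly. We need a uniform modulus of continuity for $u$. This belongs to the De Giorgi--Moser theory, and we include a short reduction to a published statement.

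\begin{lemma}\label{lemma_hol}
We have $|u|\leq C$ and $|u(x)-u(y)|\leq C\dd(x,y)^c$.
\end{lemma}

\begin{proof}
For $\beta\geq1$, test the equation with $u\min\{|u|,j\}^{p(\beta-1)}$, apply the Sobolev inequality, and let $j\to\infty$. This gives $\|u\|_{\theta p\beta}\leq(C\beta)^{1/\beta}\|u\|_{p\beta}$ for a fixed $\theta>1$. By iteration, $|u|\leq C$.

The product $X\times\R$ is doubling and satisfies a $(1,1)$-Poincar\'e inequality. On it, let $U(x,r)=u(x)+r$. Let $\psi\in W^{1,p}$ have compact support in $X\times(0,1)$, and put $S=\{\psi\neq0\}$. By convexity and the equation,
\[
\int_S|\nabla u|^p\leq\int_S|\nabla_x(U+\psi)|^p+C\int|\psi|,\qquad\int_S1\leq\int_S|\partial_r(U+\psi)|^p .
\]
Moreover $\int|\psi|\leq\int|\partial_r\psi|\leq\int_S(2+|\partial_r(U+\psi)|^p)$. Hence $\int_S|\nabla U|^p\leq C\int_S|\nabla(U+\psi)|^p$, which means that $U$ is a quasiminimizer of the $p$-energy. By \cite{KS}, a bounded quasiminimizer satisfies interior H\"older estimates depending only on $p$, on its supremum, and on the quasiminimizing, doubling and Poincar\'e constants.
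\end{proof}

We apply the localization theorem \cite[Theorem 5.1]{CM1} (see \cite{Kl} for manifolds) to $u^{(p-1)}$, which has mean zero. It provides a $1$-Lipschitz function $\phi$, a family $\{X_q\}_{q\in Q}$ of disjoint geodesics, called \emph{needles}, and a measure $\q$ on $Q$ with $\q(Q)\leq1$, such that:
\begin{itemize}
\item $u=0$ a.e.\ outside $\mathcal T=\bigcup_qX_q$, and $\m|_{\mathcal T}=\int\m_q\,d\q(q)$;
\item $\phi$ is an arclength parameter on each needle;
\item for a.e.\ $q$, the measure $\m_q$ lives on $X_q$, has a $\CD(K,N)$ density $h_q$ with respect to arclength, and satisfies $\int u^{(p-1)}d\m_q=0$.
\end{itemize}
We normalize $\min\phi=0$, so that $0\leq\phi\leq1$, and we parametrize each needle by $\phi$. The properties above are unchanged if $\phi$ is replaced by $1-\phi$.

A dot denotes the derivative along needles. For Lipschitz $F$,
\begin{equation}\label{eq_dot}
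\ps{\nabla F}{\nabla\phi}=\dot F\qquad\text{a.e.\ on }\mathcal T .
\end{equation}
Indeed, for rational $a$ we have a.e.
\[
(1+a\dot F)^2\leq\big(\lip(\phi+aF)\big)^2\leq1+2a\ps{\nabla F}{\nabla\phi}+a^2|\nabla F|^2,
\]
and we let $a\to0$ from both sides.

By Lipschitz approximation, $u$ is locally absolutely continuous on a.e.\ needle, with $|\dot u|\leq|\nabla u|$. Let $\omega_q=\int|u|^pd\m_q$. When $\omega_q>0$, define $D_q$ by $\int|\nabla u|^pd\m_q=(\Lambda+D_q)\,\omega_q$, and otherwise set $D_q=0$. By Proposition \ref{prop_1d},
\begin{equation}\label{eq_def}
D_q\geq0,\qquad\int\omega_q\,d\q=1,\qquad\int D_q\omega_q\,d\q\leq\lambda-\Lambda\leq\rho^2 .
\end{equation}
In particular we recover the known bound $\lambda\geq\Lambda$.

\begin{lemma}\label{lemma_ends}
There are constants $c_1,C_1>0$ such that the following hold.
\begin{enumerate}
\item[(i)] The two sets
\[
A_0=\{\phi\leq C_1\rho^2,\ |u|\geq c_1\},\qquad A_1=\{\phi\geq1-C_1\rho^2,\ |u|\geq c_1\}
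\]
have measure at least $c\rho^2$.
\item[(ii)] Almost every needle that meets $\{|u|>c_1/8\}$ belongs to a set $Q'\subset Q$ on which $\omega_q>0$ and $\int_{Q'}D_q\,d\q\leq C\rho^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that, for some $c_1>0$, the conditions $\omega_q\geq\frac12$ and $D_q\leq c_1$ imply $|u|\geq2c_1$ at both endpoints of $X_q$. Suppose not, and take a sequence of counterexamples with $c_1\to0$, possibly in different spaces. By Proposition \ref{prop_1d}, the densities are uniformly bounded and subconverge locally uniformly to a Lipschitz $\CD(K,N)$ density $h\geq1/C_0$ on $(0,1)$. By Lemma \ref{lemma_hol}, the restrictions of the eigenfunctions, extended by constants to $[0,1]$, subconverge uniformly to a function $v$. It vanishes at an endpoint, say $0$, and
\[
\int|v|^ph\geq\tfrac12,\qquad\int v^{(p-1)}h=0,\qquad\int|v'|^ph\leq\Lambda\int|v|^ph .
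\]
By Proposition \ref{prop_1d}, $v$ is a minimizer, so $h(s)\,v'(s)^{(p-1)}=-\Lambda\int_0^shv^{(p-1)}$. Then $|v'(s)|\leq C\max_{[0,s]}|v|$, and Gronwall's lemma gives $v\equiv0$. This contradiction proves the claim.

Since $\omega_q\leq C$, \eqref{eq_def} gives $\q(\{\omega_q\geq\frac12\})\geq c$. By Markov's inequality there is $D=C\rho^2$ such that the needles with $\omega_q\geq\frac12$ and $D_q\leq D$ have $\q$-measure at least $c/2$. On each of them, the arc $C_0D<\phi<2C_0D$ has $\m_q$-measure at least $D$. On this arc $|u|\geq c_1$, by the claim and Lemma \ref{lemma_hol}. The same holds at the other end, and (i) follows.

If $z\in X_q$ and $|u(z)|>c_1/8$, then $|u|\geq c_1/16$ on a ball $B_c(z)$. The needle has length at most $1$, so the Bishop--Gromov inequality for $h_q$ gives this ball $\m_q$-measure at least $c$. Hence $\omega_q\geq c_2$ for some constant $c_2>0$. By \eqref{eq_def}, the set $Q'=\{\omega_q\geq c_2\}$ satisfies (ii).
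\end{proof}

We also fix a constant $r_1\in(0,\frac14)$ such that
\begin{equation}\label{eq_r1}
|u(x)-u(y)|\leq c_1/8\qquad\text{whenever }\dd(x,y)\leq r_1 .
\end{equation}

\section{Entropy comparison}\label{sec_ent}

For a probability measure $\mu$ on $X$, let $P_t\mu$ be the density $\int H_t(x,\cdot)\,d\mu(x)$. We define the entropy of $\mu$ at scale $\rho$ by
\[
\Ent(\mu)=\frac1{\rho^2}\int_{\rho^2}^{2\rho^2}\int_XP_t\mu\,\log P_t\mu\;d\m\,dt .
\]
By \eqref{eq_gauss}, doubling, and the bound $\int\dd(z,\cdot)^2H_t(z,\cdot)\,d\m\leq Ct$ from \eqref{eq_BE},
\begin{equation}\label{eq_entvol}
\big|\Ent(\delta_z)+\log\m(B_\rho(z))\big|\leq C\qquad\text{for all }z\in X.
\end{equation}
The bounds \eqref{eq_gauss} also give $|\nabla H_t|^2/H_t\leq C(tV)^{-1}e^{-\dd^2/15t}$. Integrating and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq_fisher}
\int\frac{|\nabla P_t\mu|^2}{P_t\mu}\,d\m\leq\frac Ct\qquad\text{for }t\leq1 .
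\end{equation}

\begin{deph}
A \emph{plan} is a probability measure $\Pi$ on the $1$-Lipschitz curves $\sigma:[0,1]\to X$. We write $\mu_s$ for the law of $\sigma(s)$, and we set
\[
g_t=P_t\phi-\phi,\qquad G_t(s)=\int|g_t|\,d\mu_s,\qquad\Theta_t(s)=\int\Big(e^{kt}-\frac d{ds}P_t\phi(\sigma(s))\Big)d\Pi(\sigma).
\]
By \eqref{eq_BE}, $0\leq\Theta_t\leq2e^{kt}$. The \emph{cost} of the plan is
\[
\Cost(\Pi)=\frac1{\rho^2}\int_0^1\big(G_{\rho^2}+G_{2\rho^2}\big)\,ds+\frac1{\rho^3}\int_{\rho^2}^{2\rho^2}\int_0^1\sqrt{\Theta_t}\,ds\,dt .
\]
\end{deph}

Since $G_t$ and $\Theta_t$ are linear in $\Pi$, Jensen's inequality gives
\begin{equation}\label{eq_conc}
\int\Cost(\Pi^\xi)\,d\nu(\xi)\leq\Cost\Big(\int\Pi^\xi\,d\nu(\xi)\Big)
\end{equation}
for every measurable family of plans $\Pi^\xi$ and every probability measure $\nu$.

\begin{teo}[\textsc{Entropy comparison}]\label{teo_ent}
For every plan and all $s,s'\in[0,1]$,
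\[
|\Ent(\mu_s)-\Ent(\mu_{s'})|\leq C\big(1+\Cost(\Pi)\big).
\]
\end{teo}

\begin{proof}
Fix $t\in[\rho^2,2\rho^2]$, and set
\[
f_s=P_t\mu_s,\qquad S=\int f_s\log f_s\,d\m,\qquad\Phi=\int\phi f_s\,d\m,\qquad J=\int\frac{|\nabla f_s|^2}{f_s}\,d\m .
\]
By \eqref{eq_gauss}, $f_s(z)$ is Lipschitz in $(s,z)$ and bounded away from zero. Hence $S$ and $\Phi$ are Lipschitz in $s$, and
\[
S(s+\epsilon)-S(s)=\int(f_{s+\epsilon}-f_s)\log f_s\,d\m+O(\epsilon^2).
\]
Moreover $\partial_s\Phi=e^{kt}-\Theta_t$ and $\partial_t\Phi=-\int\ps{\nabla\phi}{\nabla f_s}\,d\m$.

For any Lipschitz function $F$, \eqref{eq_BE} gives
\begin{align*}
\int F\,(f_{s+\epsilon}-f_s)\,d\m&=\int\big[P_tF(\sigma(s+\epsilon))-P_tF(\sigma(s))\big]\,d\Pi\\
&\leq e^{kt}\int_s^{s+\epsilon}\Big(\int|\nabla F|^2f_{s'}\,d\m\Big)^{1/2}ds' .
\end{align*}
Let $s$ be a point where $S$ and $\Phi$ are differentiable. Take $F=\phi+a\log f_s$ with $a\in\R$, divide by $\epsilon$, and let $\epsilon\to0^+$. Since $|\nabla\phi|\leq1$,
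\[
\partial_s\Phi+a\,\partial_sS\leq e^{kt}\big(1-2a\,\partial_t\Phi+a^2J\big)^{1/2}\leq e^{kt}\Big(1-a\,\partial_t\Phi+\frac{a^2}2J\Big).
\]
This holds for every $a$, so
\[
|\partial_sS+e^{kt}\partial_t\Phi|\leq\sqrt{2e^{kt}J\,\Theta_t}.
\]
Now $|\partial_t\Phi|\leq\sqrt J\leq C/\rho$ by \eqref{eq_fisher}, and $e^{kt}-1\leq C\rho^2$. Therefore
\[
|\partial_sS+\partial_t\Phi|\leq\frac C\rho\sqrt{\Theta_t}+C\rho .
\]
Integrate this between $s$ and $s'$, and average over $t\in[\rho^2,2\rho^2]$. The average of $\partial_t\Phi$ equals $\rho^{-2}\int(g_{2\rho^2}-g_{\rho^2})\,d\mu_s$, so its contribution is bounded by the first term of the cost.
\end{proof}

\section{Volume estimates}\label{sec_vol}

In this section we bound the cost of plans made of very long geodesics, and we deduce a lower bound on the measure of small balls. The starting point is a pointwise estimate for $g_t$. We have $\pm\phi\leq\pm\phi(x)+\dd(x,\cdot)$, and \eqref{eq_BE} gives $P_t\dd(x,\cdot)\leq(\dd(x,\cdot)^2+Ct)^{1/2}$. Hence
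\begin{equation}\label{eq_bar}
|g_t|\leq C\sqrt t,\qquad\pm g_t(z)\leq\dd(x,z)\pm\big(\phi(x)-\phi(z)\big)+\frac{Ct}{\dd(x,z)}\quad\text{for }x\neq z .
\end{equation}
Used alone, \eqref{eq_bar} would let each dyadic scale between $\rho$ and $1$ add a constant to the cost. The next lemma gains a factor $s+\rho/s$ at the scale $s$, which makes these contributions summable. Set $s_0=\min\{D_0,r_1/2\}$, and note that $s_0<\frac18$.

\begin{lemma}\label{lemma_g}
For $\rho\leq s\leq s_0$ and $t\leq2\rho^2$,
\[
\int_{\{3s/4\leq\phi\leq3s,\ |u|>c_1/4\}}|g_t|\,d\m\leq C\rho^2\Big(s+\frac\rho s\Big).
\]
\end{lemma}

\begin{proof}
Let $\chi=\min\{1,\ r_1^{-1}\dd(\cdot,\{|u|\leq c_1/8\})\}$. By \eqref{eq_r1}, $\chi=1$ where $|u|>c_1/4$. Let $\eta:\R\to[0,1]$ be smooth, supported in $[s/2,4s]$ and equal to $1$ on $[3s/4,3s]$, with $|\eta'|\leq C/s$. Put $\zeta=\chi\,\eta(\phi)$. It suffices to estimate
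\[
\int|g_t|\,\zeta\,d\m=\int g_t\,\zeta\,d\m+2\int g_t^-\zeta\,d\m .
\]
Both $\zeta$ and $\nabla\zeta$ vanish a.e.\ on $\{|u|\leq c_1/8\}$, so only the needles in $Q'$ contribute to the integrals below. We call $q\in Q'$ \emph{long} if $C_0D_q<s/4$, and \emph{short} otherwise. By Lemma \ref{lemma_ends}, the short needles have $\q$-measure at most $C\rho^2/s$.

By Proposition \ref{prop_1d}, a long needle contains points with $\phi=s/4$ and $\phi=1-s/4$. Using them as $x$ in \eqref{eq_bar}, we find that on a long needle
\begin{equation}\label{eq_long}
-Ct'\leq g_{t'}\leq\frac{Ct'}s\qquad\text{where }\frac s2\leq\phi\leq4s,\ \text{ for all }t'\leq t.
\end{equation}
We use the lower bound and $h_q\leq C_0$ on the long needles, and $|g_t|\leq C\rho$ on the short ones. This gives
\[
\int g_t^-\zeta\,d\m\leq C\rho^2s+C\frac{\rho^3}s .
\]

For the signed integral we write
\begin{equation}\label{eq_signed}
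\int g_t\,\zeta\,d\m=-\int_0^t\int\ps{\nabla P_{t'}\phi}{\nabla\zeta}\,d\m\,dt' .
\end{equation}
The integrand is at most $C/s$ in absolute value, so the short needles contribute at most $C\rho^2/s^2$ to the inner integral. On a long needle, \eqref{eq_dot} gives
\[
\int\ps{\nabla P_{t'}\phi}{\nabla\zeta}\,d\m_q=\int\eta\,\ps{\nabla P_{t'}\phi}{\nabla\chi}\,h_q+\int\chi\,\eta'h_q+\int\dot g_{t'}\,\chi\,\eta'h_q ,
\]
where the integrals on the right are over $[s/2,4s]$. We bound their absolute values. The first is at most $Cs$. The second equals $-\int(\chi h_q)'\eta$, so it is at most $C(s+D_q/s)$ by Proposition \ref{prop_1d}. For the third, note that $\dot g_{t'}\leq e^{kt'}-1\leq Ct'$. Together with \eqref{eq_long}, this gives
\[
\int|\dot g_{t'}|=2\int(\dot g_{t'})^+-\int\dot g_{t'}\leq\frac{Ct'}s ,
\]
so the third term is at most $C\rho^2/s^2$. We integrate over the long needles and use $\int_{Q'}D_q\,d\q\leq C\rho^2$. The inner integral in \eqref{eq_signed} is then at most $C(s+\rho^2/s^2)$ in absolute value. Since $t\leq2\rho^2$ and $\rho\leq s$, the lemma follows.
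\end{proof}

\begin{deph}
A plan is \emph{$L$-admissible} if $\int_0^1\mu_s\,ds\leq L\m$ and it is concentrated on geodesics $\sigma$ such that
\[
\phi(\sigma(0))\leq L\rho^2,\qquad\phi(\sigma(1))\geq1-L\rho^2,\qquad|u(\sigma(0))|,\,|u(\sigma(1))|\geq c_1/2 .
\]
\end{deph}

The diameter of $X$ is $1$, so these geodesics have speed at most $1$. Consequently
\begin{equation}\label{eq_cal}
|\phi(\sigma(s))-s|\leq L\rho^2\qquad\text{for all }s\in[0,1].
\end{equation}

\begin{prop}\label{prop_cost}
If $\Pi$ is $L$-admissible and $4L\rho\leq1$, then $\Cost(\Pi)\leq C(p,K,N,L)$.
\end{prop}

\begin{proof}
In this proof constants may depend on $L$. We can reverse the curves and replace $\phi$ by $1-\phi$, so it is enough to show that, for each $t\in[\rho^2,2\rho^2]$,
\begin{equation}\label{eq_goal}
\int_0^{1/2}G_t\leq C\rho^2,\qquad\int_0^{1/2}\sqrt{\Theta_t}\leq C\rho .
\end{equation}
The interval $[0,2\rho]$ contributes an amount of the right order, because $G_t\leq C\rho$ and $\Theta_t\leq C$.

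Apply \eqref{eq_bar} with $x=\sigma(0)$ and with $x=\sigma(1)$. By \eqref{eq_cal}, we get $G_t\leq C\rho^2$ on $[s_0,\frac12]$. Integrating the definition of $\Theta_t$ and using \eqref{eq_cal} again, we obtain for $s\leq\frac12$
\begin{equation}\label{eq_theta}
\int_s^{1/2}\Theta_t\leq G_t(s)+G_t(\tfrac12)+C\rho^2\leq G_t(s)+C\rho^2 .
\end{equation}
Taking $s=s_0$ and using Cauchy--Schwarz settles the interval $[s_0,\frac12]$.

Now let $\rho\leq s\leq s_0$. By \eqref{eq_r1} and \eqref{eq_cal}, the arc $\sigma([s,2s])$ lies in the domain of integration of Lemma \ref{lemma_g}. Since $\int_0^1\mu_{s'}\,ds'\leq L\m$,
\[
\int_s^{2s}G_t\leq C\rho^2\Big(s+\frac\rho s\Big).
\]
Averaging \eqref{eq_theta} over $[s,2s]$ then gives $\int_{2s}^{4s}\Theta_t\leq C\rho^2(1+\rho/s^2)$, and so
\[
\int_{2s}^{4s}\sqrt{\Theta_t}\leq C\rho\sqrt{s+\frac\rho s}\,.
\]
We sum the last two displays over $s=2^j\rho\leq s_0$, $j\geq0$. The sums are dominated by geometric series, and \eqref{eq_goal} follows.
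\end{proof}

\begin{teo}\label{teo_vol}
There is a geodesic $\sigma:[0,1]\to X$ from a point of $A_0$ to a point of $A_1$ such that
\[
\m\big(B_\rho(\sigma(s))\big)\geq c\rho\qquad\text{for all }s\in[0,1].
\]
\end{teo}

\begin{proof}
Let $x\in A_0$ and $y\in A_1$ be independent random points, distributed according to the normalized restrictions of $\m$. Let $\Pi$ be the law of $\sigma_{xy}$. Let $\Pi^x$ be its law for fixed $x$, with marginals $\mu^x_s$.

By (B) and Lemma \ref{lemma_ends}, $\mu_s^x\leq C\rho^{-2}\m$ for $s\geq\frac12$. As in \eqref{eq_cal}, $\mu^x_s$ is concentrated on $\{|\phi-s|\leq C_1\rho^2\}$. Therefore
\begin{equation}\label{eq_comp}
\int_{1/2}^1\mu_s^x\,ds\leq C\m .
\end{equation}
The same argument with $y$ fixed applies on $[0,\frac12]$. So $\Pi$ is $C$-admissible, and $\Cost(\Pi)\leq C$. Using \eqref{eq_conc} twice, we choose $x\in A_0$ with $\Cost(\Pi^x)\leq C$, and then $y\in A_1$ such that $\sigma=\sigma_{xy}$ has $\Cost(\delta_\sigma)\leq C$.

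If $\dd(z,z')\leq\sqrt t$, then \eqref{eq_gauss} and doubling give $H_t(z,\cdot)\leq CH_{4t}(z',\cdot)$. By \eqref{eq_comp}, for $t\in[\rho^2,2\rho^2]$ we get
\[
P_t\mu_1^x\leq\frac C\rho\int_{1-\rho}^1P_{4t}\mu_s^x\,ds\leq\frac C\rho .
\]
Thus $\Ent(\mu_1^x)\leq\log(C/\rho)$. We have $\mu_0^x=\delta_x=\delta_{\sigma(0)}$, so Theorem \ref{teo_ent}, applied to $\delta_\sigma$ and to $\Pi^x$, gives
\[
\Ent(\delta_{\sigma(s)})\leq\Ent(\delta_x)+C\leq\Ent(\mu_1^x)+C\leq\log(C/\rho).
\]
We conclude by \eqref{eq_entvol}.
\end{proof}

\section{Sharp estimate}\label{sec_main}

It remains to pass from volumes to distances. The \emph{distortion} of a map between metric spaces is the supremum of the changes that it makes in distances.

\begin{lemma}\label{lemma_tube}
For each $L\geq1$ there is $L'=L'(K,N,L)\geq1$ such that the following holds with $R=L'\rho$. Let $\Gamma:[-R,R]\to X$ have distortion at most $L\rho$, and assume that $\m(B_\rho(\Gamma(s)))\geq\rho/L$ for all $s$. If $\Gamma(0)$ is a nearest point to $z$ in the image of $\Gamma$, then $\dd(z,\Gamma(0))<R$.
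\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(X_j,\rho_j,R_j,\Gamma_j,z_j)$ with $R_j/\rho_j\to\infty$. Since $R_j\leq1$, the scales $\epsilon_j=\sqrt{R_j\rho_j}$ tend to $0$. We slide $z_j$ along a geodesic towards $\Gamma_j(0)$ until their distance is $\epsilon_j$. Then $\Gamma_j(0)$ is still a nearest point to $z_j$.

The $\rho_j$-neighbourhood of $\Gamma_j([-\epsilon_j/2,\epsilon_j/2])$ contains at least $\epsilon_j/((L+2)\rho_j)$ disjoint balls of measure at least $\rho_j/L$. So its measure is at least $\epsilon_j/(L(L+2))$. On the other hand, $\m_j(B_{\epsilon_j}(\Gamma_j(0)))\leq C\epsilon_j$ by \eqref{eq_lin}. By (D), the spaces $(X_j,\dd_j/\epsilon_j,\m_j/\epsilon_j,\Gamma_j(0))$ subconverge to an $\RCD(0,N)$ space. The rescaled maps $\Gamma_j$ subconverge to a line of positive measure, and the points $z_j$ to a point at distance $1$ from this line. Hence the limit is $\R\times Y$, where $Y$ has an atom and is not a point. This contradicts (D).
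\end{proof}

\begin{teo}\label{teo_width}
Under assumption \eqref{eq_pinch}, $w(X)\leq C\rho$.
\end{teo}

\begin{proof}
Let $\sigma$ be the geodesic of Theorem \ref{teo_vol}, from $x\in A_0$ to $y\in A_1$. Its distortion is at most $C\rho^2$. Let $R=L'\rho$ be given by Lemma \ref{lemma_tube} for the subarcs of $\sigma$. Since $\rho$ is small, $\phi(x)\leq R/2$ and $\phi(y)\geq1-R/2$, so $\dd(x,y)\geq1-R$. Set
\[
U=\{\dd(\cdot,\sigma)\leq R\},\qquad E=\bar B_{2R}(x)\cup\bar B_{2R}(y).
\]
If $\dd(z,\sigma)\geq R$, the lemma shows that the points of $\sigma$ nearest to $z$ are within $R$ of $x$ or $y$. Thus
\begin{equation}\label{eq_near}
\dd(z,\sigma)\geq R\quad\Longrightarrow\quad\dd(z,\sigma)\geq\min\{\dd(z,x),\dd(z,y)\}-R .
\end{equation}
In particular, \emph{every curve from $X\setminus U$ to $U$ meets $E$}. It follows that
\begin{equation}\label{eq_cross}
\dd(z,\sigma(s))\geq\min\{\dd(z,x)+s,\ \dd(z,y)+1-s\}-5R\qquad\text{for }z\notin U .
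\end{equation}
The left hand side is at most $1$. Choosing $s\in[0,1]$ so that the two terms in the minimum are equal, we find $\dd(z,x)+\dd(z,y)\leq1+10R$. This inequality is clear for $z\in U$. Since $\phi$ is $1$-Lipschitz, we deduce that for all $z\in X$
\begin{equation}\label{eq_phi}
|\dd(z,x)-\phi(z)|\leq11R,\qquad|\dd(z,y)-(1-\phi(z))|\leq11R .
\end{equation}

\smallskip\noindent\textsc{Case 1: every point is within $6R$ of $\sigma$.}
Then $d_{GH}(X,[0,1])\leq C\rho$.

\smallskip\noindent\textsc{Case 2: some point $z_*$ has $\dd(z_*,\sigma)>6R$.}
A geodesic from $z_*$ to $x$ cannot meet $\bar B_{2R}(y)$, since its length would then exceed $6R+(1-R)-4R>1$. So it stays outside $U$ until it enters $\bar B_{2R}(x)$. The same holds with $x$ and $y$ exchanged, and we obtain a path from $x$ to $y$ in $(X\setminus U)\cup E$. This path contains a point $z_1$ with $\dd(z_1,x)=r_1/2$. For small $\rho$ we have $z_1\notin E$, and hence $z_1\notin U$. By \eqref{eq_near}, the ball $W=B_{r_1/4}(z_1)$ is disjoint from $U$. Moreover $\m(W)\geq c$ by doubling, and on $W$ we have $|u|\geq c_1/2$ by \eqref{eq_r1} and $r_1/8\leq\phi\leq r_1$ by \eqref{eq_phi}.

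The needles with $\m_q(W)>0$ have $\q$-measure at least $c$, and almost all of them belong to $Q'$. By Markov's inequality, they include a set $Q''$ with $\q(Q'')\geq c/2$ on which $D_q\leq C\rho^2$. By Proposition \ref{prop_1d}, there is a constant $C_2$ such that each needle in $Q''$ contains the arc $C_2\rho^2\leq\phi\leq1-C_2\rho^2$, and $h_q\geq1/C_0$ on this arc. We parametrize these arcs on $[0,1]$ and choose one at random according to the normalized measure $\q|_{Q''}$.

The resulting plan satisfies $\int_0^1\mu_s\,ds\leq C\m$. By \eqref{eq_phi}, its curves start within $12R$ of $x$ and end within $12R$ of $y$. By \eqref{eq_r1}, the plan is therefore $C$-admissible. Proposition \ref{prop_cost} and \eqref{eq_conc} provide one of these arcs, $\gamma$, with $\Cost(\delta_\gamma)\leq C$. By doubling, $\m(B_\rho(\gamma(0)))\geq c\,\m(B_\rho(x))\geq c\rho$. Theorem \ref{teo_ent} and \eqref{eq_entvol} now give
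\[
\m\big(B_\rho(\gamma(s))\big)\geq c\rho\qquad\text{for all }s\in[0,1].
\]

By \eqref{eq_cal}, the arc $\gamma([4R,1-4R])$ avoids $E$. It meets $W$, so it lies outside $U$. We claim that for all $s,s'\in[0,1]$
\[
\big|\dd(\gamma(s'),\sigma(s))-\min\{s+s',\ 2-s-s'\}\big|\leq C\rho .
\]
The upper bound on the distance follows by going through $x$ or $y$. The lower bound follows from \eqref{eq_cross} and \eqref{eq_phi}, after moving $s'$ by at most $4R$.

Hence $\sigma$ followed by the reverse of $\gamma$ defines a map $\R/2\mathbb Z\to X$ with distortion at most $C\rho$, whichever of the two values is used at each junction. The balls of radius $\rho$ centred on its image have measure at least $c\rho$. Given $z\in X$, we apply Lemma \ref{lemma_tube} to this map around a point of $\sigma\cup\gamma$ nearest to $z$, and we get $\dd(z,\sigma\cup\gamma)\leq C\rho$. Therefore $d_{GH}(X,\R/2\mathbb Z)\leq C\rho$.
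\end{proof}

\begin{proof}[Proof of the inequalities in Theorems \ref{teo_1} and \ref{teo_2}]
By scaling we may take $d=1$. We know that $\lambda_p\geq\Lambda$. If $\lambda_p-\Lambda<\rho_0^2$, Theorem \ref{teo_width} applies to every $\rho\in(\sqrt{\lambda_p-\Lambda},\rho_0]$, so $w^2\leq C(\lambda_p-\Lambda)$. If $\lambda_p-\Lambda\geq\rho_0^2$, the same inequality holds because $w\leq1$.
\end{proof}

\section{Optimality and the equality case}\label{sec_opt}

We first record a lower bound for the width. Suppose that $X$ contains an $L$-bi-Lipschitz copy of a planar disc of radius $\epsilon$. Then
\begin{equation}\label{eq_disc}
w(X)\geq c(L)\,\epsilon .
\end{equation}
Indeed, for every $j$ there are $j^2$ points of $X$ whose mutual distances lie between $\epsilon/(Lj)$ and $2L\epsilon$. In a segment or a circle, a set with mutual distances between $\epsilon/(2Lj)$ and $3L\epsilon$ has at most $C(L)j$ points. Fixing $j>C(L)$ gives \eqref{eq_disc}.

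\begin{proof}[Proof that the exponent is optimal]
For Theorem \ref{teo_1}, take the flat torus $(\R/2\mathbb Z)\times(\R/2\epsilon\mathbb Z)^{n-1}$. Testing with a function of the first variable gives $\lambda_p\leq(p-1)\pi_p^p$, and $d^2=1+(n-1)\epsilon^2$. So the deficit is $O(\epsilon^2)$, while $w\geq c\epsilon$.

For Theorem \ref{teo_2}, let $N=n\geq2$ be an integer. We use the projective chart of the space form of curvature $\kappa$. In this chart geodesics are straight lines, and the volume density is $(1+\kappa|x|^2)^{-(n+1)/2}$. The cylinder $\Omega_\epsilon=[-a,a]\times\bar B^{n-1}_\epsilon$ is convex, so it is an $\RCD(K,n)$ space. Choose $a$ so that its diameter is $d$.

The reflection $(x_1,x')\mapsto(x_1,-x')$ is an isometry. Hence the volume density, $|\nabla x_1|$ and the squared distance change by $O(\epsilon^2)$ when points are projected on the axis. In particular the axis has length $d'=d+O(\epsilon^2)$. Let $s=s(x_1)\in[-d'/2,d'/2]$ be arclength on the axis, so that $dx_1/ds=1+\kappa x_1^2=\cos_\kappa^{-2}(s)$. The image of the volume under $s$ is then a multiple of $(1+O(\epsilon^2))\cos_\kappa^{n-1}(s)\,ds$. If $v$ is the odd eigenfunction of the model, the test function $v(sd/d')$ gives
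\[
\lambda_p(\Omega_\epsilon)\leq\Lambda_p(K,n,d)+O(\epsilon^2).
\]
On the other hand, $w(\Omega_\epsilon)\geq c\epsilon$ by \eqref{eq_disc}.
\end{proof}

The first consequence of Theorem \ref{teo_2} extends the metric rigidity of \cite{HW,V,KKL}.

\begin{cor}
In the setting of Theorem \ref{teo_2}, if $\lambda_p(X)=\Lambda_p(K,N,d)$, then $X$ is isometric to a segment or to a circle.
\end{cor}

The second gives a remainder in terms of the volume.

\begin{cor}
Let $M$ be a compact connected manifold of dimension $n\geq2$ with $\Ric\geq K$, convex or empty boundary, and diameter $d$, where $Kd^2<(n-1)\pi^2$. Then
\[
\lambda_p\geq\Lambda_p(K,n,d)\left(1+c\,\Big(\frac{\Vol M}{d^n}\Big)^{\frac2{n-1}}\right),\qquad c=c(p,n,Kd^2)>0 .
\]
\end{cor}

\begin{proof}
$M$ is covered by at most $Cd/w$ balls of radius $Cw$. By Bishop's inequality, $\Vol M\leq Cd\,w^{n-1}$.
\end{proof}

The flat tori above show that the exponent $2/(n-1)$ cannot be lowered.

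\begin{rem}
A convex body in $\R^n$ with a $\frac1m$-concave weight is an $\RCD(0,n+m)$ space. It contains a planar disc whose radius is its second John semi-axis. So Theorem \ref{teo_2} and \eqref{eq_disc} also give the Neumann eigenvalue inequalities of \cite{ABF1,ABF2,WX}. They do not give the explicit constants of \cite{ABF2}: because of the compactness arguments in Lemmas \ref{lemma_ends} and \ref{lemma_tube}, our constant $c$ is not explicit, and we do not determine its best value. The assumption $N<\infty$ is needed, as the Gaussian weights on a disc considered in \cite{ABF2} show.
\end{rem}

\end{document}
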